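\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cI{\mathcal I}
\def\fI{\mathfrak i}
\def\La{\Lambda}
\def\la{\lambda}
\def\prt{\partial}
\def\lra{\longrightarrow}
\def\tnd{\textnormal{d}}
\def\dist{\textnormal{dist}}

\begin{document}

\title{Fixed loci of anti-symplectic involutions:\\
the stable sharpness of the Arnold--Givental inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The fixed locus of an anti-symplectic involution meets each transverse Hamiltonian image of itself in at least as many points as the sum of its mod~2 Betti numbers. We show that this bound is attained after stabilization: if $M$ is any closed simply connected Lagrangian and $n$ is large, then $M\times\R\P^n$ meets some Hamiltonian image in exactly this number of points. The same construction shows that the Arnold--Givental inequality is false over every field of odd characteristic. It fails by an unbounded amount in a fixed dimension, even if the fixed locus is spin and the first Chern class is divisible by~4. Thus the integral Arnold conjecture has no analogue for real Lagrangians, whatever the orientations of the moduli spaces of disks.
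\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
An anti-symplectic involution $\phi$ on a symplectic manifold $X$ pairs up the holomorphic disks with boundary on its fixed locus $X^\phi$. This symmetry underlies both real Gromov--Witten theory and the Floer theory of $X^\phi$. Modulo~2, the two disks of a pair cancel. With other coefficients, the outcome depends on a sign, which is studied in \cite{Sol,FOOO} and is computed in~\cite{GZ} without global assumptions on~$X$. When this sign is favorable, \cite{FOOO} obtains unobstructedness and non-displaceability statements for $X^\phi$ in characteristic zero. It is natural to ask how much rigidity of~$X^\phi$ such oriented theories can detect beyond what is visible modulo~2.\\

\noindent
For a closed Lagrangian $L\subset X$, let $\cI(L)$ be the smallest number of points of $L\cap\psi(L)$, over all Hamiltonian diffeomorphisms $\psi$ for which this intersection is transverse. For a field $\F$, let $b(L;\F)=\dim H_*(L;\F)$. The Arnold--Givental conjecture \cite{Gi} states that
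\begin{equation}\label{AG_e}
\cI(X^\phi)\ge b(X^\phi;\F_2)
\end{equation}
whenever $X$ is closed. Special cases appear in \cite{Gi,Oh,Fr}, and the conjecture is proved in full in~\cite{BSWX}. For the diagonal in the square of a symplectic manifold, \eqref{AG_e} is the mod~2 Arnold conjecture. In that case the inequality holds over every field, and even in an integral form \cite{AB,BX,Rez}. Integral bounds for unobstructed Lagrangians, under a splitting assumption on homology, are given in~\cite{Ra}. The Floer homology of $\R\P^n$ can vanish in odd characteristic, but this example does not contradict any such strengthening of~\eqref{AG_e}, since the homology of $\R\P^n$ has no odd torsion.\\

\noindent
In this paper, we show that stably nothing can be added to~\eqref{AG_e} for simply connected fixed loci. Throughout, $\C\P^n$ carries the Fubini--Study form with lines of area~$\pi$ and the standard conjugation.

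\begin{thm}\label{sharp_thm}
Let $M$ be a closed Lagrangian submanifold of a symplectic manifold~$Y$. If all components of $M$ are simply connected, there exists $n_0$ such that for every $n\ge n_0$ the Lagrangian $M\times\R\P^n\subset Y\times\C\P^n$ meets a Hamiltonian image of itself transversely in exactly
$$(n+1)\,b(M;\F_2)=b(M\times\R\P^n;\F_2)$$
points. If $Y$ is closed and $M$ is the fixed locus of an anti-symplectic involution, then
$$\cI(M\times\R\P^n)=b(M\times\R\P^n;\F_2)\qquad\forall~n\ge n_0.$$
\end{thm}

\begin{thm}\label{odd_thm}
For every odd prime $p$, there exists $n\in\Z^+$ with the following property. For every $r\in\Z^+$, there is a smooth real hypersurface $Y_r\subset\C\P^7$, with a multiple of the Fubini--Study form, such that $X=Y_r\times\C\P^n$ and its conjugation $\phi$ satisfy
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $X^\phi$ is connected and spin, and $c_1(TX)$ is divisible by~$4$;
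\item $\cI(X^\phi)=2(n+1)$, while $b(X^\phi;\F_p)=8r+4$.
\end{enumerate}
\end{thm}

\noindent
By~(1), the pair $(X,X^\phi)$ admits a $\phi$-relative spin structure in the sense of \cite[Section~5.4]{GZ}, with $\varpi=0$. The involution thus preserves the orientations of the moduli spaces of disks, which is the favorable case above. By~(2), the analogue of \eqref{AG_e} over $\F_p$ is nevertheless false, and so are its integral and Morse number versions.\\

\noindent
Other strengthenings of \eqref{AG_e} have been disproved recently. The Hamiltonian diffeomorphisms of \cite{OAI1,OAI2} have fewer fixed points than the Morse number and the stable Morse number, respectively. By \cite{AB,BX,Rez}, examples of this kind cannot violate a Betti number bound over any field. The non-transverse form of the Arnold--Givental conjecture is disproved in~\cite{Go}. As far as we know, neither theorem above has appeared before.\\

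\noindent
The proof is Morse-theoretic. We rotate $\R\P^n$ by angles spread evenly around a circle. As $n\to\infty$, the intersection problem becomes the problem of finding a function with few critical points on the product of $M$ with a real projective space that is infinite in both directions. This projective space has neither a bottom cell nor a top cell, and so the odd torsion of $M$ leaves no trace in the homology of the product. We cancel the superfluous handles in two rounds, using only modifications that involve boundedly many coordinates. Such modifications can be wrapped around the circle of angles.\\

\noindent
Homogeneous generating functions for $\R\P^n$ and their periodicity go back to~\cite{Gi}. Two-sided projective spaces are used as models for Floer and Tate homology in \cite{CJS,BSWX}. The passage from small chain complexes to small handle decompositions is classical \cite{Sm,Ke,Sh}; it is combined with rotations of spheres in~\cite{OAI1}. The new ingredient is the periodic cancellation of Section~\ref{periodic_sec}. We use \cite{BSWX} only for the lower bounds on~$\cI$ in the two theorems. Our methods do not treat general fundamental groups, do not give an explicit~$n_0$, and do not produce monotone examples in Theorem~\ref{odd_thm}.\\

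\noindent
Section~\ref{prelim_sec} minimizes complexes and handle decompositions when the fundamental group is~$\Z_2$. Section~\ref{periodic_sec} constructs the functions on the two-sided projective space. In Section~\ref{appl_sec}, we convert them into Lagrangians and deduce Theorems~\ref{sharp_thm} and~\ref{odd_thm}.

\section{Preliminaries}
\label{prelim_sec}

\subsection{Complexes over the group ring of $\Z_2$}

\noindent
Let $\La=\Z[\iota]/(\iota^2-1)$. By a \textsf{complex} we mean a bounded chain complex $C$ of finitely generated free $\La$-modules. We set
$$C^\pm=C/(\iota\mp1)C,\qquad \bar C=C^+/2C^+=C^-/2C^-.$$
Let $c_j$ be the rank of $C_j$, $b_j=\dim H_j(\bar C)$, and $q_j$ be the rank of the differential $\bar C_{j+1}\to\bar C_j$. Then
\begin{equation}\label{Morse_e}
\sum_j(c_j-b_j)\sigma^j=(1+\sigma)\sum_jq_j\sigma^j.
\end{equation}
For $k<l$, we denote by $C_{(k,l]}$ the complex obtained by discarding all $C_j$ with $j\le k$ or $j>l$.

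\begin{lmm}\label{trunc_lmm}
If $H_j(C^\pm)$ has no odd torsion for $k<j<l$, then $H_*(C^\pm_{(k,l]})$ has no odd torsion. Furthermore,
$$\dim H_*\big(\bar C_{(k,l]}\big)=q_k+q_l+\sum_{k<j\le l}b_j.$$
\end{lmm}

\begin{proof}
The homology of $C^\pm_{(k,l]}$ in degree $l$ is a subgroup of a free group. For $k<j<l$, its torsion in degree~$j$ is the torsion of $C_j^\pm/\prt C_{j+1}^\pm$, which is also the torsion of $H_j(C^\pm)$. Modulo~2, the truncation adds $q_k$ to the Betti number in degree $k+1$ and $q_l$ to the one in degree~$l$.
\end{proof}

\noindent
The next lemma is a case of Milnor's patching construction \cite[Section~2]{MiK}.

\begin{lmm}\label{min_lmm}
If $H_*(C^+)$ and $H_*(C^-)$ have no odd torsion, then $C$ is chain homotopy equivalent to a complex $D$ such that $D_j$ has rank $b_j$ for every~$j$.
\end{lmm}

\begin{proof}
Since $\La\cong\{(a,a')\in\Z^2:a\equiv a'\bmod2\}$, there is an exact sequence
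$$0\lra C\lra C^+\oplus C^-\lra\bar C\lra0$$
of chain complexes of $\La$-modules. Let $H=H_*(\bar C)$, with zero differential, and choose a chain map $\bar C\to H$ inducing the identity on homology. Let $K$ be the kernel of the resulting surjection $C^+\oplus C^-\to H$. By the five lemma, $C\subset K$ is a quasi-isomorphism.

By the assumption and the Smith normal form, $C^\pm$ is the direct sum of a contractible subcomplex and a subcomplex $D^\pm$ whose differential is divisible by~2. The map $D^\pm/2D^\pm\to H$ is a quasi-isomorphism of chain complexes with zero differentials, and thus an isomorphism. Let $D$ be the kernel of the surjection $D^+\oplus D^-\to H$. Then $D\subset K$ is also a quasi-isomorphism. Since $\textnormal{GL}_{b_j}(\Z)\to\textnormal{GL}_{b_j}(\F_2)$ is onto, $D_j^+$ and $D_j^-$ have bases with the same image in~$H_j$. Hence $D_j\cong\La^{b_j}$. Quasi-isomorphic bounded complexes of free modules are homotopy equivalent.
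\end{proof}

\subsection{Cobordisms without odd torsion}

\noindent
A \textsf{slab} is a compact manifold with corners $B$, with boundary $\prt_-B\cup\prt_+B\cup\prt_0B$, together with a Morse function $g\colon B\to[a,a']$ such that
\begin{itemize}[leftmargin=*]
\item $\prt_-B=g^{-1}(a)$ and $\prt_+B=g^{-1}(a')$;
\item $g$ has no critical points on $\prt B$, and $g|_{\prt_0B}$ has no critical points.
\end{itemize}
The side $\prt_0B$, which may be empty, is thus a product cobordism. If $\pi_1(B)=\Z_2$, a gradient-like Morse--Smale field tangent to $\prt_0B$ determines a Morse complex $C$ over~$\La$. The homology of $C^\pm$ is $H_*(B,\prt_-B;\Z^\pm)$, where $\Z^\pm$ are the two local systems with fiber~$\Z$.

\begin{prp}\label{slab_prp}
Let $(B,g)$ be a connected slab with $\pi_1(B)=\Z_2$. Suppose that all critical points have indices in $[3,\dim B-4]$ and that $H_*(B,\prt_-B;\Z^\pm)$ has no odd torsion. Then there is a Morse function $g^\sharp\colon B\to[a,a']$ which makes $B$ a slab, equals $g$ near $\prt B$, and has exactly $\dim H_j(B,\prt_-B;\F_2)$ critical points of index~$j$ for every~$j$.
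\end{prp}

\begin{proof}
We use the operations from the proof of the $s$-cobordism theorem \cite{Ke,MiH}, all of which are supported in the interior of~$B$. As long as the indices remain in $[3,\dim B-3]$, every regular level is connected and its fundamental group maps isomorphically to~$\pi_1(B)$. We can thus order the handles by index, create canceling pairs, and slide handles. By the Whitney trick, we can also cancel two handles of consecutive indices whose incidence number in $\La$ is~1.

Let $C$ be the Morse complex and $D$ be as in Lemma~\ref{min_lmm}. Both complexes embed in the mapping cylinder of a homotopy equivalence, with free contractible quotients. This gives an isomorphism
$$C\oplus E\cong D\oplus E',$$
where $E$ and $E'$ are contractible complexes in degrees $[3,\dim B-3]$. Add complexes $\La\stackrel{1}{\to}\La$ in these degrees to both sides. We can then assume that $E$ and $E'$ are direct sums of such complexes. Since the Whitehead group of $\Z_2$ vanishes \cite{Hi}, we can also assume that in each degree the isomorphism is a product of elementary matrices and of diagonal matrices with entries $\pm1,\pm\iota$.

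Create canceling pairs to realize~$E$. Realize the changes of bases by handle slides and by changes of the orientations and lifts of the handles. The Morse complex is now $D\oplus E'$ as a based complex. Canceling the pairs in $E'$ one at a time leaves~$D$.
\end{proof}

\section{Periodic Morse functions}
\label{periodic_sec}

\noindent
Throughout this section, $\eta=10^{-3}$. A \textsf{block} is a compact, connected, simply connected $d$-manifold $P$ with the following data:
\begin{itemize}[leftmargin=*]
\item a decomposition $\prt P=\prt_-P\sqcup\prt_+P$, where either part may be empty;
\item disjoint collars $\prt_\pm P\times[\eta,1]$, with the boundary at~1, and a Riemannian metric which is a product on them;
\item a smooth function $u\colon P\to[-1,1]$ with $u=\pm s$ on $\prt_\pm P\times\{s\}$ and $|u|\le\eta$ on the complement $P^\circ$ of $\prt P\times(\eta,1]$.
\end{itemize}
A closed simply connected manifold is a block with $u=0$. Blocks with boundary are needed only for Theorem~\ref{odd_thm}. We fix a block $P$ and set
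$$b(P)=\dim H_*(P,\prt_-P;\F_2),\qquad k=d+3.$$

\noindent
Let $N=\R\P^{v-1}\times P$ with $v\ge3$, and $\prt_-N=\R\P^{v-1}\times\prt_-P$. Then $\pi_1(N)=\Z_2$. After 2 is inverted, $H_j(N,\prt_-N;\Z^\pm)$ is a summand of the homology of $S^{v-1}\times(P,\prt_-P)$. Thus,
\begin{equation}\label{noodd_e}
H_j(N,\prt_-N;\Z^\pm)\ \hbox{has no odd torsion if}\ d<j<v-1.
\end{equation}
The mod~2 Poincar\'e polynomial of $(N,\prt_-N)$ is that of $(P,\prt_-P)$ times $1+\sigma+\dots+\sigma^{v-1}$. In particular,
\begin{equation}\label{betti_e}
\dim H_j(N,\prt_-N;\F_2)=b(P)\qquad\hbox{if}\ d\le j<v.
\end{equation}
Near $\prt N$, each Morse function on $N$ below is the sum of $u$ and a function on $\R\P^{v-1}$. We form its Morse complex using a gradient-like field along which $u$ increases near~$\prt N$. This complex computes the homology of $(N,\prt_-N)$.

\subsection{The first round: cutting a window}

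\begin{lmm}\label{window_lmm}
For $w\in\{d+9,d+10\}$, there is a Morse function $\hat h_w$ on $\R\P^{w-1}\times P$ such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\hat h_w=u$ near the boundary and $|\hat h_w-u|\le\frac12-\eta$ everywhere;
\item the critical points of index at most $k$ have values within $3\eta$ of $-\frac12$, and all other critical points have values within $3\eta$ of~$\frac12$;
\item the Morse complex of $\hat h_w$ satisfies $q_k=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
Take a Morse function on the cobordism $\R\P^{w-1}\times P^\circ$ with critical values ordered by index. Let $B$ be the region between two regular levels which contains precisely the critical points of indices $k$ and $k+1$. The whole cobordism is obtained from $B$ by attaching cells of dimensions at least~3. Hence $B$ is connected and $\pi_1(B)=\Z_2$.

The Morse complex of $B$ is the truncation $C_{(k-1,k+1]}$ of the full Morse complex. By \eqref{noodd_e} and Lemma~\ref{trunc_lmm}, Proposition~\ref{slab_prp} applies to~$B$. The new function has $q_k=0$, because its differential on $B$ vanishes modulo~2. Order its critical values by index. Compose it with an increasing function so that (2) holds, the values lie in $[-\frac12+2\eta,\frac12-2\eta]$, and the value over $\prt_\pm P^\circ$ is $\pm(\frac12-2\eta)$. Extend the result over the collars as $\pm\beta(s)$, where $\beta'>0$, $s\le\beta(s)\le s+\frac12-\eta$, and $\beta(s)=s$ near $s=1$.
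\end{proof}

\noindent
Fix a smooth function $\rho\colon[0,\infty)\to[0,\infty)$ which vanishes near~0 and satisfies $0\le\rho'\le1$ and $\rho'=1$ on $[\eta,\infty)$. Then
\begin{equation}\label{rho_e}
\rho(1)\ge1-\eta,\qquad |t\rho'(t)-\rho(t)|\le\eta\quad\forall~t\ge0.
\end{equation}
Let $(w_i)_{i\in\Z}$ be any sequence in $\{d+9,d+10\}$. We call $V_i=\R^{w_i}$ the $i$-th \textsf{window} and set
$$h_i=\big(\hat h_{w_i}-u\big)\big/\rho(1)\colon\ \P(V_i)\times P\lra\big(-\tfrac12,\tfrac12\big).$$
For a finite interval $I\subset\Z$, let $V_I=\bigoplus_{i\in I}V_i$ and $N_I=\P(V_I)\times P$. We represent points of $N_I$ by pairs $(x,y)$ with $|x|=1$ and write $t_i=|x_i|^2$. The formula
$$g(x,y)=u(y)+\sum_i\Big(i\,t_i+\rho(t_i)\,h_i\big([x_i],y\big)\Big)$$
defines compatible smooth functions on all~$N_I$. On the locus $t_i=1$, it equals $i+\hat h_{w_i}$.\\

\noindent
With the directions $[x_i]$ and the point $y$ held fixed,
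\begin{equation}\label{partial_e}
\prt g/\prt t_i=i+\rho'(t_i)h_i\in\big(i-\tfrac12,i+\tfrac12\big).
\end{equation}
At a critical point, these numbers agree for all $i$ with $t_i>0$. So $t_i=1$ for some~$i$, and the point is critical for~$\hat h_{w_i}$. The Hessian in the direction of $V_l$, with $l\ne i$, is a positive multiple of $(l-i-h_i)|x_l|^2$. Thus $g$ is a Morse function on~$N_I$. Its critical points are those of the functions $\hat h_{w_i}$ with $i\in I$, with the values raised by $i$ and the indices raised by
$$v_i=\sum_{l\in I,\,l<i}w_l.$$
In particular, each critical value is within $3\eta$ of a half-integer.

\subsection{The second round: canceling between the cuts}

\noindent
For $i\in\Z$, define
$$W_i=\{i-2,\dots,i+3\},\qquad B_i=\big\{(x,y)\in N_{W_i}:\ |g(x,y)-i-\tfrac12|\le4\eta\big\}.$$
Over $\prt P$, we have $g=\sum_ll\,t_l\pm1$, and this function has only integer critical values. So $(B_i,g)$ is a slab whose side lies over~$\prt P$.

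\begin{lmm}\label{second_lmm}
There is a Morse function $g_i^\sharp$ on $B_i$, equal to $g$ near $\prt B_i$ and with values within $4\eta$ of $i+\frac12$, which has exactly $w_i\,b(P)$ critical points.
\end{lmm}

\begin{proof}
We can assume that $i=0$; let $W=W_0$ and $B=B_0$. On $N_W$, set
$$\ell=\sum_{j\in W}t_j\big(j+\rho'(t_j)h_j\big).$$
By \eqref{rho_e}, $|\ell+u-g|\le3\eta$. Hence
\begin{equation}\label{ell_e}
|\ell-\tfrac12|\le1+7\eta\qquad\hbox{on}\ B.
\end{equation}

\noindent
(1) We first determine $\pi_1(B)$. On the open set $N'\subset N_W$ where $x_{-2}\ne0$ and $x_3\ne0$, consider the flow which multiplies $x_3$ by $e^s$ and $x_{-2}$ by $e^{-s}$ and then normalizes~$x$. The derivative of $g$ along it is
$$2t_3\big(3+\rho'(t_3)h_3-\ell\big)+2t_{-2}\big(\ell+2-\rho'(t_{-2})h_{-2}\big),$$
which is positive on $B\cap N'$ by~\eqref{ell_e}. Each orbit runs from the locus $t_{-2}=1$, where $g\le-1$, to the locus $t_3=1$, where $g\ge2$. It thus crosses $B$ exactly once, and $B\cap N'\subset N'$ is a homotopy equivalence. The complement of $N'$ is a union of two submanifolds of codimensions greater than~2. It follows that $B$ is connected and $\pi_1(B)=\pi_1(N_W)=\Z_2$.\\

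\noindent
(2) The critical points in $B$ are those of $\hat h_{w_0}$ of index greater than $k$ and those of $\hat h_{w_1}$ of index at most~$k$. The indices coming from the $j$-th window lie in $[v_j,v_{j+1}+d-1]$, and $d<k<w_j$. Therefore, the critical points of $g$ below $B$, in~$B$, and above $B$ are those with indices in
$$[0,v_0+k],\qquad(v_0+k,v_1+k],\qquad(v_1+k,\infty),$$
respectively.

Let $C$ be the Morse complex of $g$ on~$N_W$. Near $\prt_0B$, we can make the gradient-like field tangent to $\prt_0B$ while keeping $u$ non-decreasing along it. This does not affect the trajectories between critical points, since none of them enters a thin collar of $\prt N_W$. Hence the Morse complex of $B$ is $C_{(v_0+k,v_1+k]}$. By \eqref{noodd_e} and Lemma~\ref{trunc_lmm}, Proposition~\ref{slab_prp} applies to~$B$.\\

\noindent
(3) It remains to compute $\dim H_*(B,\prt_-B;\F_2)$. The polynomial counting the critical points of $g$ on $N_W$ is the sum over $j\in W$ of $\sigma^{v_j}$ times the polynomial counting those of~$\hat h_{w_j}$. The mod~2 Poincar\'e polynomials are related in the same way. By~\eqref{Morse_e}, so are the polynomials $\sum_aq_a\sigma^a$. The degree $v_j+k$ lies in the range of the $j$-th window only. Lemma~\ref{window_lmm}(3) thus gives
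$$q_{v_0+k}=q_{v_1+k}=0$$
for~$C$. By Lemma~\ref{trunc_lmm} and~\eqref{betti_e}, the dimension in question is $(v_1-v_0)b(P)=w_0\,b(P)$.
\end{proof}

\noindent
We choose $g_i^\sharp-g$ so that, up to a shift of the indices, it depends only on $P$ and on the six numbers $w_l$ with $l\in W_i$. We extend this difference by zero to a function $\Delta_i$ on $N_{W_i}$. It satisfies $|\Delta_i|\le8\eta$.\\

\noindent
Let $\gamma=1/40$. Fix a smooth function $\chi\colon[0,1]\to[0,1]$ which vanishes on $[0,1-\gamma]$, equals~1 near~1, and satisfies $|\chi'|\le2/\gamma$. Let $T_i=\sum_{l\in W_i}t_l$. Where $T_i>0$, let $\pi_i$ be the projection to $N_{W_i}$ which drops the other coordinates and normalizes. We define
\begin{equation}\label{FG_e}
\begin{gathered}
D_i=\chi(T_i)\,\Delta_i\circ\pi_i,\qquad F=\sum_i\big(\rho(t_i)h_i+D_i\big),\\
G=u+\sum_ii\,t_i+F=g+\sum_iD_i.
\end{gathered}
\end{equation}
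The function $F$ vanishes near~$\prt P$.

\begin{prp}\label{model_prp}
Let $i\in\Z$ and $I\supset W_i$ be a finite interval. The function $G|_{N_I}$ has exactly $w_i\,b(P)$ critical points with values in $[i,i+1]$. They are non-degenerate, lie over the interior of~$P$, and have values in $(i,i+1)$.
\end{prp}

\begin{proof}
The function $D_j$ is supported in the closed set
$$K_j=\big\{T_j\ge1-\gamma\big\}\cap\pi_j^{-1}(B_j).$$

\noindent
(1) These sets are pairwise disjoint. Suppose $(x,y)\in K_j\cap K_{j'}$ with $j\ne j'$. Then $W_j\cap W_{j'}\ne\emptyset$, so $W_j\cup W_{j'}$ is an interval with at most 11 elements. The vectors $(t_l)$ of $\pi_j(x,y)$ and $\pi_{j'}(x,y)$ are at $\ell^1$-distance at most~$4\gamma$, and both have sum~1. Subtracting the midpoint of this interval from~\eqref{partial_e}, we find that the values of $g$ at these two points differ by at most $22\gamma$. However, they differ by at least $1-8\eta>22\gamma$.\\

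\noindent
(2) Every critical point of $G|_{N_I}$ in $K_j$ lies in~$B_j$. We can assume that $j=0$. Suppose $(x,y)\in K_0$ and $x_l\ne0$ for some $l\notin W_0$. Increase $t_l$ at unit speed while scaling down all coordinates in $W_0$ by a common factor. This path stays in $N_I$ and does not move $\pi_0(x,y)$. The derivative of $g$ along it is
$$l+\rho'(t_l)h_l-\ell',\qquad\hbox{where}\quad \ell'=\sum_{a\in W_0}\frac{t_a}{T_0}\big(a+\rho'(t_a)h_a\big).$$
Since $\rho'(t_a)=\rho'(t_a/T_0)$ unless $t_a<\eta$, we have $|\ell'-\ell\circ\pi_0|\le6\eta$. By~\eqref{ell_e}, $|\ell'-\frac12|\le1+13\eta$. On the other hand, $|l+\rho'(t_l)h_l-\frac12|>3$. So the derivative of $g$ exceeds~1 in absolute value. The derivative of $D_0$ is at most $16\eta/\gamma<1$ in absolute value, and the other $D_a$ vanish nearby by~(1). Thus $(x,y)$ is not critical.\\

\noindent
(3) Outside of the sets $K_j$, we have $G=g$ locally. Every critical point of $g$ lies in some $B_j\subset K_j$. Hence every critical point of $G|_{N_I}$ lies in some~$K_j$, and by~(2) in $B_j$, where $G=g_j^\sharp$. If its value is in $[i,i+1]$, then $j=i$. Near $B_i$,
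$$G=(g+\Delta_i)\circ\pi_i+\sum_{l\notin W_i}(l-\ell_i\circ\pi_i)\,t_l+O\big((1-T_i)^2\big),$$
where $\ell_i$ is the analogue of $\ell$ for $W_i$. The coefficients $l-\ell_i$ do not vanish on $B_i$, by~\eqref{ell_e}. So the critical points in question are precisely those of $g_i^\sharp$, and they remain non-degenerate.
\end{proof}

\section{Applications}
\label{appl_sec}

\subsection{From functions to Lagrangians}

\noindent
We say that a closed manifold $M$ is \textsf{assembled} from blocks $P_1,\dots,P_r$ if it is obtained by identifying $\prt_+P_\alpha$ isometrically with $\prt_-P_{\alpha+1}$ for each $\alpha<r$, and $\prt_-P_1=\prt_+P_r=\emptyset$. The metrics of the blocks then define a metric on~$M$. The functions $u+2\alpha$ on the blocks $P_\alpha$ define a smooth function $U$ on~$M$.

\begin{prp}\label{lagr_prp}
Let $\mathfrak P$ be a finite set of blocks of dimension~$d$. There exist $n_0$ and $C_0$ with the following property. Suppose $n\ge n_0$ and $M$ is assembled from any number of blocks $P_\alpha\in\mathfrak P$. Then there are
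\begin{itemize}[leftmargin=*]
\item a unitary transformation $R$ of $\C\P^n$, depending only on $n$ and $d$, and
\item an isotopy of embedded Lagrangians in $\C\P^n\times\{\xi\in T^*M:|\xi|\le C_0/n\}$ from $\R\P^n\times M$ to a Lagrangian~$L'$,
\end{itemize}
such that $L'$ meets $R(\R\P^n)\times M$ transversely in exactly $(n+1)\sum_\alpha b(P_\alpha)$ points.
\end{prp}

\begin{proof}
All constants below depend only on $\mathfrak P$. For large $n$, write
$$n+1=\sum_{j\in\Z/m}w_j,\qquad w_j\in\{d+9,d+10\},\qquad \R^{n+1}=\bigoplus_{j\in\Z/m}V_j.$$
Then $m\ge(n+1)/(d+10)$. Define $F$ on $S^n\times P_\alpha$ by~\eqref{FG_e}, with the indices read modulo~$m$. These functions vanish near the boundaries of the blocks and so define a function on $S^n\times M$ which is even in~$x$. Extend it to $(\R^{n+1}\setminus0)\times M$ homogeneously of degree~2 in~$x$. We write $\nabla F=(\nabla_jF)$ for its gradient in~$x$.

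There is $c>0$ such that $\rho(t_j)=0$ if $t_j\le c$. Near each point of $S^n\times M$, the function $F$ is thus a sum of boundedly many terms, each taken from a finite list up to a shift of the indices. Its first and second derivatives along $S^n\times M$ are therefore bounded by a constant~$K$ independent of $n$ and~$M$. In particular, $\nabla F(\cdot,y)$ extends to an odd $K$-Lipschitz map of~$\R^{n+1}$, after enlarging $K$ if needed.\\

\noindent
(1) \emph{The Lagrangians.} Identify $T^*\R^{n+1}$ with $\C^{n+1}$, and $\C\P^n$ with the reduction of the unit sphere. Let $\epsilon=\pi/2m$. For $s\in[0,\epsilon]$, the graph of $s\,\tnd(F+U)$ is Lagrangian in $\C^{n+1}\times T^*M$. Its intersection with $S^{2n+1}\times T^*M$ projects to the isotropic map
\begin{gather*}
\R\P^n\times M\lra\C\P^n\times T^*M,\qquad
([x],y)\longmapsto\Big(\big[x+\fI s\nabla F\big],\ s\big(\nu^{-2}\prt_yF+\tnd U\big)\Big),\\
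\hbox{where}\qquad |x|=1,\qquad\nu=|x+\fI s\nabla F|.
\end{gather*}
The cotangent component has norm at most $C_0/n$ for some constant~$C_0$.

This map is an embedding if $\epsilon K<1$. To see this, fix $y$ and let $\varphi=s\nabla F(\cdot,y)$. Suppose that $x\ne0$ and
$$x'+\fI\varphi(x')=(a+\fI a')\big(x+\fI\varphi(x)\big),\qquad a,a'\in\R.$$
Since $\varphi(ax)=a\varphi(x)$, we have $x'-ax=-a'\varphi(x)$ and $\varphi(x')-\varphi(ax)=a'x$. Hence $|a'||x|\le(\epsilon K)^2|a'||x|$. So $a'=0$ and $[x']=[x]$. The same computation with $\tnd_x\varphi$ in place of $\varphi$ shows that the map is an immersion. We take $L'$ to be its image for $s=\epsilon$.\\

\noindent
(2) \emph{The equations.} Let $R$ act on $V_j\otimes\C$ by $e^{-\pi\fI j/m}$, for $0\le j<m$. A point $[z]$ lies in $R(\R\P^n)$ if and only if there is $\la\in\R/m\Z$, necessarily unique, such that $e^{\pi\fI(j-\la)/m}z_j$ is real for all~$j$. The points of $L'\cap(R(\R\P^n)\times M)$ therefore correspond to the solutions $(\pm x,y,\la)$, with $|x|=1$, of
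\begin{equation}\label{exact_e}
\begin{gathered}
\frac m\pi\sin\frac{\pi(j-\la)}m\;x_j+\frac12\cos\frac{\pi(j-\la)}m\;\nabla_jF=0\quad\forall~j\in\Z/m,\\
\prt_yF+\nu^2\,\tnd U=0.
\end{gathered}
\end{equation}
An intersection point is transverse if and only if the linearization of \eqref{exact_e} at the corresponding solution is invertible.\\

\noindent
(3) \emph{Localization.} Let $\dist$ be the distance in $\R/m\Z$. Since
$$\frac m\pi\Big|\sin\frac{\pi(j-\la)}m\Big|\ge\frac2\pi\dist(j,\la),$$
every solution satisfies $\sum_j\dist(j,\la)^2t_j\le K^2$. So there is a constant $A$ with the following property. If $\dist(j,\la)>A$, then $t_j<c$, and $T_i<\frac12$ whenever $j\in W_i$. Near the solution, $F$ then depends on these \emph{far} coordinates $x_j$ only through~$|x|^2$. Thus $\nabla_jF=2\kappa x_j$ for them, where $\kappa$ is a smooth function bounded by a constant. The $j$-th equation becomes
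\begin{equation}\label{far_e}
\Big(\frac m\pi\sin\frac{\pi(j-\la)}m+\kappa\cos\frac{\pi(j-\la)}m\Big)x_j=0.
\end{equation}
After $A$ is enlarged, the coefficient in \eqref{far_e} is nonzero. Hence all far coordinates vanish.

Conversely, set the far coordinates to zero and suppose the remaining equations hold. The same estimate applies, and so the equations \eqref{far_e} hold as well. The linearization of \eqref{exact_e} at such a solution is the direct sum of the linearization of the remaining equations and of the nonzero coefficients in~\eqref{far_e}.\\

\noindent
(4) \emph{The count.} Fix a block $P_\alpha$ and $i\in\Z/m$, and shift the indices so that $i=0$. Consider the solutions with
$$y\in P_\alpha\qquad\hbox{and}\qquad\la+u(y)\in[0,1].$$
By~(3), they satisfy $x\in V_I$ for a fixed finite interval $I\supset W_0$, and the equations with $j\notin I$ can be discarded. What remains is a system on a compact manifold with corners. Apart from its explicit dependence on $m$ and~$\epsilon$, it is taken from a finite list, indexed by the block and by the numbers $w_j$ with $j$ near~$I$. As $m\to\infty$, each system in this list converges in $C^1$ to
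$$(j-\la)x_j+\tfrac12\nabla_jF=0\quad\forall~j\in I,\qquad\prt_yF+\tnd u=0.$$
These are the Lagrange equations for the critical points of $G|_{N_I}$. Pairing them with $x$ gives $\la+u(y)=G(x,y)$.

By Proposition~\ref{model_prp}, the limiting system has exactly $w_i\,b(P_\alpha)$ solutions up to the sign of~$x$. All are non-degenerate and lie in the interior of the domain. The same is thus true of~\eqref{exact_e} for all $m$ larger than a constant. Summing over $i\in\Z/m$ and over $\alpha$ completes the proof.
\end{proof}

\noindent
Suppose $M\subset Y$ is a simply connected Lagrangian whose Weinstein neighborhood contains the disk bundle of radius $C_0/n$. The isotopy of Proposition~\ref{lagr_prp} then takes place in $\C\P^n\times Y$. Since $H^1(\R\P^n\times M;\R)=0$, it is induced by a Hamiltonian isotopy $\psi_s$ supported over this neighborhood. As $R$ is Hamiltonian, so is
\begin{equation}\label{psi_e}
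\psi=(R^{-1}\times\textnormal{id}_Y)\circ\psi_1.
\end{equation}
The image of $\R\P^n\times M$ under $\psi$ meets $\R\P^n\times M$ transversely in $(n+1)\sum_\alpha b(P_\alpha)$ points.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{sharp_thm}]
Let $\mathfrak P$ be the set of components of~$M$, each viewed as a block without boundary. Choose disjoint Weinstein neighborhoods of these components. For large~$n$, they contain the disk bundles of radius $C_0/n$. Apply Proposition~\ref{lagr_prp} to each component. The transformation $R$ is the same for all of them, so \eqref{psi_e} provides the required diffeomorphism. If $M$ is the fixed locus of an anti-symplectic involution on a closed manifold, then so is $M\times\R\P^n$. The last claim then follows from~\eqref{AG_e}, which is \cite[Theorem~A]{BSWX}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd_thm}]
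(1) Embed the complex $S^2\cup_pe^3$, in which the 3-cell is attached by a map of degree~$p$, into~$\R^7$. Let $M_1$ be the boundary of a smooth regular neighborhood of it. Since the complex is simply connected and has codimension~4, the 6-manifold $M_1$ is simply connected. By Alexander duality, its total Betti number over any field is twice that of the complex. Thus $b(M_1;\F_2)=2$ and $b(M_1;\F_p)=6$.

The connected sum $M_r$ of $r$ copies of $M_1$ is again a simply connected hypersurface in~$\R^7$. In particular, it is spin. It satisfies
$$b(M_r;\F_2)=2,\qquad b(M_r;\F_p)=4r+2.$$
Let $P$ be the complement of two open disks in~$M_1$, with one boundary sphere as $\prt_-P$ and the other as~$\prt_+P$. Then $b(P)=0$. The manifold $M_r$ is assembled from a disk with boundary~$\prt_+$, $r$ copies of~$P$, and a disk with boundary~$\prt_-$. Each of the two disks has $b=1$. Apply Proposition~\ref{lagr_prp} to the set $\mathfrak P$ of these three blocks, and fix $n\ge\max(n_0,C_0)$ with $n\equiv3\bmod4$. This $n$ does not depend on~$r$.\\

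\noindent
(2) We realize $M_r$ as a real locus by the approximation argument of~\cite{Se}. Since $M_r$ bounds in $\R^7\subset\R\P^7$, it is the regular zero set of a smooth function on~$\R\P^7$. Approximate the corresponding even function on $S^7$ in $C^1$ by an even polynomial. Multiplying its terms by powers of $|x|^2$, we can make it homogeneous of a degree $e$ divisible by~4. After a small real perturbation, it defines a smooth hypersurface $Y_r\subset\C\P^7$ whose real locus is diffeomorphic to~$M_r$. Scale the Fubini--Study form on $Y_r$ so that a Weinstein neighborhood of the real locus contains the unit disk bundle of~$M_r$.\\

\noindent
(3) Let $X=Y_r\times\C\P^n$. Its real locus $X^\phi=M_r\times\R\P^n$ is connected, and it is spin because $n\equiv3\bmod4$. The first Chern classes of the two factors are $8-e$ and $n+1$ times the hyperplane classes, and so $c_1(TX)$ is divisible by~4. Since $n$ is odd,
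$$b(X^\phi;\F_p)=2\,b(M_r;\F_p)=8r+4.$$
The diffeomorphism \eqref{psi_e} shows that $\cI(X^\phi)\le2(n+1)$. The reverse inequality is~\eqref{AG_e}.
\end{proof}

\end{document}
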